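# The sharp threshold for low-mode norm inflation in the fractional Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For dissipation $(-\Delta)^\alpha$ with $\alpha\ge1$, Cheskidov and Dai showed that data small in $B^{-\alpha}_{\infty,q}$, $q>2$, can make a fixed Fourier mode arbitrarily large in arbitrarily short time. We determine the threshold for this phenomenon in the scale $B^{-s}_{\infty,q}$ for every $\alpha>0$. It is $s=\min\{\alpha,(2\alpha-1)_+\}$. For the classical equations we also obtain the phenomenon above regularity $-1$, for instance in $H^{-s}$ for every $s>5/6$.

## 1. Results

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure, consider mean-zero solutions of
$$\partial_tu+u\cdot\nabla u+\nabla \pi+Au=0,\qquad \operatorname{div}u=0,\qquad A=(-\Delta)^\alpha. \tag{NS}$$
Other positive viscosities reduce to this one by scaling.

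We say that a space $X$ has **low-mode inflation** if for every $\delta>0$ there is a smooth solution on some $[0,T]$, $T\le\delta$, with
$$\|u(0)\|_X\le\delta,\qquad |\hat u(T,k)|\ge1/\delta\quad\text{for some }|k|=1 .$$
Then $u(T)$ is large in every Besov space, and the solution map is discontinuous from $X$ even into distributions.

### Previous results

- Building on Bourgain–Pavlović [3] and Yoneda [16], Cheskidov and Dai [6] proved that for $\alpha\ge1$ and $q>2$, data small in $B^{-\alpha}_{\infty,q}$ can become large in all $B^{-\sigma}_{\infty,\infty}$. Their dominant term is a mode with $|k|=1$, so this is low-mode inflation.
- Chen, Liu and Yin [5] obtained inflation from $B^{-s}_{\infty,1}$ for $s>\alpha>1$ in all dimensions $d\ge2$. They also proved well-posedness for $\alpha>1/2$ and $s<\min\{\alpha,2\alpha-1\}$.
- For $\alpha=1$, Palasek [13] produced an arbitrarily large low mode from data that are bounded, but not small, in $B^{-1}_{\infty,1}$.
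- Small data are well-posed in $BMO^{-1}$ for $\alpha=1$ (Koch–Tataru [10]) and in $B^{1-2\alpha}_{\infty,\infty}$ for $1/2<\alpha<1$ (Yu–Zhai [17]).
- Wang [15] and Luo [11] for $\alpha=1$, and Tang–Xiong [14] for $\alpha<1$ and positive regularity, proved growth of the norm in which the datum is small. This conclusion is weaker than low-mode inflation.

To my knowledge, low-mode inflation had not been proved for $\alpha<1$, nor for $\alpha=1$ in any $H^{-s}$ with $s<1$.

### New results

**Theorem 1.** Let $0<\alpha\le1$, $1\le p\le\infty$ and
$$s>(2\alpha-1)_+\Big(1-\frac1{3p}\Big).$$
For every $\delta\in(0,1)$ there is a global smooth solution of (NS) with
$$\|u(0)\|_{B^{-s}_{p,1}}\le\delta,\qquad |\hat u(t,e_1)|\ge1/\delta\quad\text{for all }t\in[\delta,1].$$

**Theorem 2.** Let $\alpha>0$, $1\le q\le\infty$ and $s_\alpha=\min\{\alpha,(2\alpha-1)_+\}$. The space $B^{-s}_{\infty,q}$ has low-mode inflation if $s>s_\alpha$, and does not if $s<s_\alpha$. At $s=s_\alpha$:

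- for $\alpha\ge1$, it has low-mode inflation exactly when $q>2$;
- for $1/2<\alpha<1$, it never does;
- for $\alpha\le1/2$, it does not when $q\le2$.

Moreover, for $\alpha\le1/2$, the space $H^{-s}$ has low-mode inflation if and only if $s>0$.

The new content is Theorem 1. Theorem 2 combines it with [6] and standard a priori bounds. The endpoint $\alpha\le1/2$, $s=0$, $q>2$ is not decided here. I do not claim that Theorem 1 is optimal for all finite $p$.

### The mechanism

One interaction of waves of amplitude $U$ and frequency $N$ puts about $U^2N^{-2\alpha}$ into a low mode. The mechanism of [3, 6] therefore stops at $s=\alpha$. To go further we use many steps, each at a large Reynolds number.

We take $u=(v,\theta)(t,x_1,x_2)$, as in [8]. Then $v$ solves the two-dimensional equations and
$$\partial_t\theta+v\cdot\nabla\theta+A\theta=0 .$$
For $\alpha\le1$ such solutions are globally smooth, by the maximum principle for the vorticity [7] and the Beale–Kato–Majda criterion.

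The flow $v$ consists of alternating shears at frequencies $\lambda^k$. Each shear moves part of $\theta$ down one scale. Each is placed where all coarser shears initially vanish to high order.

The main difficulty is that $v$ must be an exact unforced solution, while the energy estimate for perturbations loses the exponential of a power of $\lambda$. We overcome this by constructing an approximate solution whose error is smaller still.

Unmixing appears in [11] and iterated inverse cascades in [13]. Multiscale prescribed drifts for passive scalars appear in [1, 9]. Section 4 uses analyticity in slow variables, in the spirit of [4], and formal norms of the type introduced in [2].

## 2. Setting

### Parameters

Let $0<\alpha\le1$. Fix $0<\kappa\le\alpha/3$, $0<\epsilon\le\alpha/12$ and integers $1\le J<K$. Then fix a large $M$, and put $L=\lceil M/\min(\kappa,\epsilon)\rceil$. Finally let $\lambda$ be a large integer, and set
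$$N_k=\lambda^k,\quad T_k=N_k^{-2\alpha},\quad r=\lambda^{-\kappa},\quad \mu=\lambda^\epsilon,\quad \eta=r^2\mu^{-3},\quad a_k=\eta\lambda N_k^{2\alpha-2}.$$
Then $\eta\lambda$, $\lambda r$ and $(\lambda r)^{2\alpha}$ are all at least $\mu$, and $\mu\lambda^{-2\alpha}\le r$.

Constants never depend on $\lambda$. We write $\lambda^*$ for $C\lambda^{C'}$ and $\lambda^{*-M}$ for $C\lambda^{C'-M}$, where **the exponent $C'$ depends only on $K$, not on $M$**.

### The stream function

For $v=\nabla^\perp\psi$ the equation is
$$\partial_t\psi+A\psi+\tfrac12B(\psi,\psi)=0,\qquad B(f,g)=\Delta^{-1}(\{f,\Delta g\}+\{g,\Delta f\}), \tag{1}$$
where $\{f,g\}=\nabla^\perp f\cdot\nabla g$. Let $R$ and $S$ have symbols $(\xi_1^2-\xi_2^2)/|\xi|^2$ and $\xi_1\xi_2/|\xi|^2$, set to zero at $\xi=0$. Expanding $\Delta\{f,g\}$ gives
$$B(f,g)=\{f,g\}+R(b_Rg)+S(b_Sg),\qquad b_R=2f_{x_1x_2},\quad b_S=2(f_{x_2x_2}-f_{x_1x_1}). \tag{2}$$

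### Multiscale variables

Choose $\mathbf n_k\in\{e_1,e_2\}$ with $\mathbf n_k=e_1$ for $k\le J$ and $\mathbf n_k\ne\mathbf n_{k-1}$ for $k>J$. For a function of $y=(y_0,\dots,y_{K+1})\in\mathbb T^{K+2}$, put
$$f^\flat(x)=f\big((N_k\mathbf n_k\cdot x)_k\big),\qquad \partial_k=\partial_{y_k},\qquad D=\sum_kN_k\mathbf n_k\partial_k .$$
Thus $\nabla f^\flat=(Df)^\flat$. We define $\{f,g\}$, $b_R$ and $b_S$ for functions of $y$ by using $D$. In particular
$$\{f,g\}=\sum_ib_i\partial_ig,\qquad b_i=N_i\mathbf n_i\cdot D^\perp f .$$
Let $E_k$ be the average over all $y_i$ with $i>k$, and let $\Pi_k=E_k-E_{k-1}$.

Consider a mode $e^{i\ell\cdot y}$ whose last nonzero index is $\ell_k$. Its physical frequency is $\xi^0+\zeta$, where
$$\xi^0=N_k\ell_k\mathbf n_k,\qquad \zeta=\sum_{i<k}N_i\ell_i\mathbf n_i .$$
For $P\in\{A,R,S\}$, let $P_l$ be the multiplier $\frac1{l!}(\zeta\cdot\nabla)^lP(\xi^0)$, equal to zero on constants. By homogeneity and Cauchy's estimates,
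$$|P_l|\le C^{l+1}|\xi^0|^{\deg P}\Big(\frac{|\zeta|}{|\xi^0|}\Big)^l,\qquad
\Big|P(\xi^0+\zeta)-\sum_{l<l_0}P_l\Big|\le C^{l_0}(|\xi^0|+|\zeta|)^{\deg P}\Big(\frac{|\zeta|}{|\xi^0|}\Big)^{l_0} \tag{3}$$
for $l_0\ge1$. When $|\zeta|\gtrsim|\xi^0|$, the second bound follows by estimating each term separately.

Two facts are essential. First, $S_0=0$. Second, on the range of $\Pi_k$, the operator $P_l$ is differential, hence local, in $y_0,\dots,y_{k-1}$.

Write $P^L=\sum_{l<L}P_l$, and define $B^L$ by (2) with $R^L,S^L$ in place of $R,S$.

### Supports and sizes

Put
$$I_k=\{y\in\mathbb T:\operatorname{dist}(y,\{\pm\pi/2\})\le2^{-k}r\},\qquad \Omega_{m,i}=\{y:\ y_l\in I_{m+1}\text{ for }1\le l<i\},$$
and $Q_k=\Omega_{k-1,k}$. Call a smooth $f$ *admissible* if $\operatorname{supp}\partial_kf\subset Q_k$ for all $k$. Since the $Q_k$ decrease, this is equivalent to $\operatorname{supp}\Pi_kf\subset Q_k$ for all $k$. Admissible functions form an algebra preserved by $\partial_k$, $E_k$ and $P_l$.

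Write $f=\mathcal O(\delta)$ if, for some $c,C>0$ and all times under consideration,
$$\sum_\ell\exp\big(c(r|\ell|)^{1/(1+\epsilon)}\big)|\hat f(t,\ell)|\le C\delta .$$
Write $f=\mathcal O_m(\delta)$ if $f=\mathcal O(\delta e^{-t/2T_m})$ for $t\ge0$, and $f$ is admissible, depends only on $y_0,\dots,y_m$, and is a trigonometric polynomial in $y_m$ of degree bounded independently of $\lambda$.

Sizes multiply under products. A multiplier bounded by $C\langle\ell\rangle^d$ costs a factor $r^{-d}$, so $R_l$ and $S_l$ cost $(\lambda r)^{-l}$. On $\mathcal O_m$, the operator $D$ costs $N_m$, and $D-N_m\mathbf n_m\partial_m$ costs $N_m/(\lambda r)$. Hence the coefficients associated with $f=\mathcal O_k(a_k)$ satisfy
$$b_i=\mathcal O_k\Big(\frac{\eta}{rT_k}\Big)\ \ (i\le k),\qquad b_R=\mathcal O_k\Big(\frac{\eta}{rT_k}\Big),\qquad b_S=\mathcal O_k\Big(\frac{\lambda\eta}{T_k}\Big). \tag{4}$$

### The shears

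Choose a finite sum
$$F(t,y)=\sum_{\nu\ge1\text{ odd}}c_\nu e^{-\nu^{2\alpha}t}\cos\nu(y-\pi/2),\qquad G=\tfrac12|\partial_y|^{-2\alpha}\partial_yF,$$
such that
$$\partial_t^i\partial_y^kF(0,\pm\pi/2)=0\quad(0\le i\le L,\ 1\le k\le L),\qquad |\partial_yG(0,\pm\pi/2)|=1. \tag{5}$$
Note that $F$ is odd in $y$. For (5) it suffices that $\sum c_\nu\nu^{2-2\alpha}=2$, and that $\sum c_\nu\nu^{2\alpha i+2k}=0$ for $0\le i\le L$ and $1\le k\le L$. This system is solvable, because $2-2\alpha<2$ and distinct powers of $\nu$ are linearly independent on the odd integers.

Let $\chi_m$ be an even cutoff supported in $I_m$, equal to $1$ on $I_{m+1}$, with $|\chi_m^{(k)}|\le C^{k+1}k!^{1+\epsilon}r^{-k}$. Any function with this support and these bounds has Fourier coefficients at most $Cr\exp(-c(r|\ell|)^{1/(1+\epsilon)})$, so it is $\mathcal O(1)$.

With $\sigma=\operatorname{sgn}\sin$, define for $J<m\le K$
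$$\Sigma_m=a_m\sigma(y_{m-1})F(t/T_m,y_m),\qquad \Lambda_m=\Sigma_m\prod_{l=1}^{m-1}\chi_m(y_l)=\mathcal O_m(a_m).$$
We use $\Sigma_m$ only away from the jumps of $\sigma$. With $A^{(m)}=T_m^{-1}|\partial_m|^{2\alpha}$ we have $(\partial_t+A^{(m)})\Lambda_m=0$.

By (5) and Taylor's formula, $|\partial_y^{k+1}F(t,y)|\le C^{k+1}r^{-k}(r+t)^L$ on $I_m$ for all $k\ge0$. Therefore
$$D\Sigma_m=V_m\ \text{ on }Q_{m+1},\qquad V_m:=\chi_m(y_{m-1})\chi_m(y_m)D\Sigma_m=\mathcal O\big(\lambda^*(r+t/T_m)^L\big). \tag{6}$$

## 3. Approximate solutions

**Proposition 3.** For $J<m\le K$ there are functions $\Psi^m=\Lambda_m+\mathcal O_m(a_m/\mu)$, independent of $y_0$, such that $E_J\Psi^m=0$ and $\Psi^m=\Sigma_m$ on $\Omega_{m,m}$. For each $J<j\le K$ they satisfy
$$\mathcal R_j:=\sum_{J<m\le j}\Big[(\partial_t+A^L)\Psi^m+\tfrac12B^L(\Psi^m,\Psi^m)+\sum_{J<k<m}B^L(\Psi^k,\Psi^m)\Big]=\mathcal O(\lambda^{*-M}).$$

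*Proof.* We use induction on $m$. Set
$$\mathcal N(W)=(A^L-A^{(m)})W+\tfrac12B^L(W,W)+\sum_{J<k<m}B^L(\Psi^k,E_kW),$$
$$\mathcal If=\int_0^te^{-(t-t')A^{(m)}}\Pi_mf(t')\,dt'-\int_t^\infty E_{m-1}f(t')\,dt'.$$
The operator $\mathcal I$ is a right inverse of $\partial_t+A^{(m)}$ and maps $\mathcal O_m(\delta)$ to $\mathcal O_m(T_m\delta)$. Define
$$W_0=\Lambda_m,\qquad W_{\nu+1}=\Lambda_m-\mathcal I\mathcal N(W_\nu),\qquad \Psi^m=W_L .$$

*Sizes.* By (3), $A^L-A^{(m)}$ costs $T_m^{-1}((\lambda r)^{-1}+(\lambda r)^{-2\alpha})$ on $\mathcal O_m$. Let $k\le m$, let $f=\mathcal O_k(a_k)$, and let $g=\mathcal O_m(\delta)$ depend only on $y_0,\dots,y_k$. By (4) and $S_0=0$,
$$\{f,g\},\ B^L(f,g)=\mathcal O_m(\eta r^{-2}\delta/T_k)=\mathcal O_m(\mu^{-3}\delta/T_m). \tag{7}$$
Hence $W_{\nu+1}-W_\nu=\mathcal O_m(a_m\mu^{-\nu-1})$, and
$$(\partial_t+A^{(m)})\Psi^m+\mathcal N(\Psi^m)=\mathcal N(W_L)-\mathcal N(W_{L-1})=\mathcal O(\lambda^{*-M}).$$
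The terms of $\mathcal R_j$ omitted from $\mathcal N$ are $B^L(\Psi^k,(1-E_k)\Psi^m)$ with $k<m$. Their second argument is supported in $Q_{k+1}$, where $D\Psi^k=V_k$ by induction. Since $(r+t/T_k)^Le^{-t/2T_m}\lesssim r^L$, these terms are $\mathcal O(\lambda^{*-M})$ by (6).

*Symmetry.* Let $\tau_i$ reverse the sign of each $y_l$ with $l>i$ and $\mathbf n_l\ne\mathbf n_i$. Call a function of $y_1,\dots,y_m$

- *flat* if $\partial_lf=0$ on $\Omega_{m,i}$ whenever $l<i\le m$;
- *odd* (respectively *even*) if $f\circ\tau_i=-f$ (respectively $f$) on $\Omega_{m,i}$ for all $1\le i\le m$.

Let $\mathcal Z_m$ be the space of flat odd functions. Its elements vanish on $\Omega_{m,m}$, since $\tau_m$ acts trivially on them. The function $\Lambda_m$ is flat. It changes sign under each $\tau_i$ with $i<m$, because $\tau_i$ reverses exactly one of $y_{m-1},y_m$. We show that $W_\nu\in\Lambda_m+\mathcal Z_m$, assuming inductively that $\Psi^k\in\Lambda_k+\mathcal Z_k$ for $k<m$.

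Let $f$ be flat, and consider $P_l\Pi_kf$ on $\Omega_{m,i}$.

If $k\le i$, it vanishes there for $l\ge1$, since every term contains a derivative in some $y_{k'}$ with $k'<k$. If $f$ is also odd, then $E_kf=\Pi_kf=0$ on $\Omega_{m,k}\supset\Omega_{m,i}$, so it vanishes for $l=0$ too.

If $k>i$, the operator is local in $y_1,\dots,y_{i-1}$, and the terms with derivatives in these variables vanish. In the remaining variables, $\tau_i$ acts on $\xi^0$ and $\zeta$ by the same coordinate reflection of $\mathbb R^2$. The symbols $A$ and $R$ are even under this reflection, and $S$ is odd.

It follows that $E_k$, $A_l$, $R_l$, $A^{(m)}$ and $\mathcal I$ preserve $\mathcal Z_m$, that $S_l$ maps flat even functions into $\mathcal Z_m$, and that $(A^L-A^{(m)})\Lambda_m\in\mathcal Z_m$.

Now let $W\in\Lambda_m+\mathcal Z_m$. Let $(f,g)$ be either $(\Psi^k,E_kW)$ with $k<m$, or $(W,W)$, in which case put $k=m$. We claim that $\{f,g\}$ and $b_Rg$ are flat and odd, while $b_Sg$ is flat and even. On $\Omega_{m,i}$ there are three cases.

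- If $i<k$, both $f$ and $g$ are locally independent of $y_1,\dots,y_{i-1}$ and change sign under $\tau_i$, which reverses one component of $D$.
- If $i\ge k$ and $k<m$, then $g=0$.
- If $i=k=m$, then $f=g=\Sigma_m$, so $\{f,g\}=b_R=0$ and $b_Sg$ depends locally only on $y_m$.

This proves the claim. Thus $\mathcal N(W)\in\mathcal Z_m$, and so $\Psi^m\in\Lambda_m+\mathcal Z_m$. In particular $\Psi^m=\Sigma_m$ on $\Omega_{m,m}$. Finally, $\Psi^m$ changes sign everywhere under $\tau_1$, which moves only variables of index greater than $J$. Hence $E_J\Psi^m=0$. ∎

Write $\psi_j=\sum_{J<m\le j}\Psi^m$, with $\psi_J=0$, and $\bar v=\nabla^\perp\psi_K^\flat$. We next solve the dual scalar equation approximately. Put $\phi_m=(\eta\lambda)^{m-J}/N_m$ and $h_J=\cos y_0$. For $m>J$ define
$$H_m=(\mathbf n_m^\perp\cdot\mathbf n_{m-1})\,h_{m-1}\,\sigma(y_{m-1})\,G(t/T_m,y_m)\prod_{l=1}^{m-1}\chi_m(y_l),\qquad h_m=\partial_mH_m|_{t=0}.$$

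**Proposition 4.** There is a function $\Phi=\sum_{m=J}^K\Phi^m$, with
$$\Phi^J=e^{\min(t,1)}\sin y_0,\qquad \Phi^m=\phi_m\big(H_m+\mathcal O_m(1/\mu)\big)\quad(m>J),$$
such that $\|(\partial_t+\bar v\cdot\nabla-A)\Phi^\flat\|_{L^\infty}\le\lambda^{*-M}$ for $0\le t\le1$.

*Proof.* Suppose $\Phi^{<m}=\sum_{k<m}\Phi^k$ has been constructed. Since $\eta\lambda\ge\mu$, the function $(\eta\lambda)^{J+1-m}D\Phi^{<m}$ is $\mathcal O(1)$ and equals $\mathbf n_{m-1}h_{m-1}+\mathcal O(\mu^{-1}+t/T_{m-1})$. Also
$$D\Psi^m=N_m\mathbf n_m\partial_m\Lambda_m+\mathcal O_m(N_ma_m/\mu),$$
and $\Lambda_m$ decays like $e^{-t/T_m}$. Using $(-\partial_t+|\partial_y|^{2\alpha})G=\partial_yF$, we obtain
$$\{\Psi^m,\Phi^{<m}\}=\phi_m(-\partial_t+A^{(m)})H_m+\mathcal O_m\big(\phi_m/(\mu T_m)\big).$$
Let $\mathcal Jf=\int_t^\infty e^{-(t'-t)A^{(m)}}f(t')\,dt'$. This inverts $-\partial_t+A^{(m)}$ and costs $T_m$ on $\mathcal O_m$. Starting from $W_0=0$, iterate
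$$W_{\nu+1}=\mathcal J\Big(\{\Psi^m,\Phi^{<m}\}-(A^L-A^{(m)})W_\nu+\sum_{J<k\le m}\{\Psi^k,E_kW_\nu\}\Big),$$
and put $\Phi^m=W_{L+1}$. As in the previous proof, successive differences gain a factor $\mu^{-1}$. So $\Phi^m$ has the stated form, and the iteration error is $\mathcal O(\lambda^{*-M})$.

The omitted terms $\{\Psi^k,(1-E_k)\Phi^m\}$ are $\mathcal O(\lambda^{*-M})$ by (6). Replacing $A^L$ by $A$ costs $\lambda^*(\lambda r)^{-L}$ by (3). Finally, $(\partial_t-A)(e^t\sin x_1)=0$. ∎

## 4. Stability

**Proposition 5.** Let $M$ be large in terms of $K$, and let $v$ be the exact two-dimensional solution with $v(0)=\bar v(0)$. Then
$$\sup_{t\ge0}\|v(t)-\bar v(t)\|_{L^2}\le\lambda^{*-M}.$$

We correct $\bar v$ until its residual is exponentially small. Put $t_{K+1}=0$, and $t_j=\mu T_j$ for $j\le K$. For $j=K,K-1,\dots,J+1$, *stage $j$* is the interval $[t_{j+1},t_j]$. During stage $j$ the background is $\psi_j$, and by (6)
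$$V_m=\mathcal O(\lambda^{*-M})\qquad(J<m<j). \tag{8}$$

### 4.1. The unknowns

At stage $j$ the correction is a pair $w=(f,g)$, representing the function $f+g$, where

- $f$ is an admissible function of $y_1,\dots,y_j$;
- $g$ is a smooth function of $y_1,\dots,y_{j+1}$, supported in $\Omega_{j,j}$, with $E_{j-1}g=0$.

The component $g$ carries what is left of the finer scales.

Put $\Pi=1-E_{j-1}$. We multiply pairs by the rule
$$(f,g)(\tilde f,\tilde g)=(f\tilde f+E_{j-1}h,\ \Pi h),\qquad h=f\tilde g+g\tilde f+g\tilde g .$$
This preserves the two classes and represents the ordinary product. Background functions are regarded as first components.

The operators $D$ and $P_l$ act componentwise. On second components, however, $P_l$ is defined using
$$\xi^0=N_j\ell_j\mathbf n_j+N_{j+1}\ell_{j+1}\mathbf n_{j+1},\qquad \zeta=\sum_{i<j}N_i\ell_i\mathbf n_i .$$
Here $|\xi^0|\ge N_j$, the bounds (3) still hold, and $P_l$ is local in $y_1,\dots,y_{j-1}$. We write $\Delta_c=N_j^2\partial_j^2+N_{j+1}^2\partial_{j+1}^2$.

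Let $n=n_j=\lfloor4^{j-K}\lambda r\mu^{-2}\rfloor$, so that $n\gtrsim\lambda^{1/2}$. We work with formal polynomials $w=\sum_lz^lw_l$ modulo $z^{n+1}$. Put $P^z=\sum_lz^lP_l$, and define $B^z$ by (2) with $R^z,S^z$.

### 4.2. Norms

Set
$$\rho_*=\frac r\mu,\qquad \beta(t)=\frac\eta r\sum_{J<m\le K}T_m^{-1}e^{-t/2T_m},\qquad \rho(t)=2\rho_*-\mu\int_0^t\beta .$$
Since $\int_0^\infty\beta\lesssim\rho_*\mu^{-2}$, we have $\rho_*\le\rho\le2\rho_*$. Define
$$\|f\|=\sum_{l+|\gamma|\le n}2^l\,\frac{\prod_i\rho_i^{\gamma_i}}{\gamma!}\,\|\partial^\gamma f_l\|_{L^2_y}.$$
For first components all the radii $\rho_i$ equal $\rho$. For second components we take
$$\rho_i=\rho\ \ (i<j),\qquad \rho_j=d_j\lambda^{-2},\qquad \rho_{j+1}=d_j\rho,\qquad d_j=\lambda^{-3(K-j)}.$$
Write $\|f\|'=\partial_\rho\|f\|$, $\|f\|_+=\|f\|'+\rho_*^{-1}\|f\|$, and $\|w\|=\|f\|+\|\Delta_cg\|$. The following estimates hold for either component.

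**(a)** If $b=\mathcal O(\delta)$, then $\|bf\|\lesssim\delta\|f\|$ and $\|bf\|_+\lesssim\delta\|f\|_+$.

Indeed, $\|\partial^\gamma b\|_\infty\lesssim\delta(C|\gamma|^{1+\epsilon}/r)^{|\gamma|}$. Since $n^\epsilon=o(\mu)$,
$$\sum_{|\gamma|\le n}\frac{(4\rho_*)^{|\gamma|}}{\gamma!}\|\partial^\gamma b\|_\infty\lesssim\delta\sum_k(Cn^\epsilon/\mu)^k\lesssim\delta .$$
Leibniz's rule bounds $\|bf\|$ coefficient by coefficient in the radii, which gives both claims.

**(b)** If $\rho_i=\rho$, then $\|z\partial_if\|\le2\|f\|'\le2\lambda\mu^{-1}\|f\|$. For every $i$, $\|z\partial_if\|\le\lambda^*\|f\|$.

This follows from the identity $\|z\partial_if\|=2\partial_{\rho_i}\|f\|$ and from $n/\rho_*\le\lambda/\mu$.

**(c)** For $l\ge1$,
$$\|z^lR_lf\|+\|z^lS_lf\|\le\frac C\lambda\Big(\frac C\mu\Big)^{l-1}\|f\|',\qquad \|z^lA_lf\|\le\Big(\frac C\mu\Big)^lN_j^\alpha\|A_0^{1/2}f\| .$$
These follow from (3), Plancherel's theorem and (b). For $A_l$ we also use $|\xi^0|^{2\alpha-l}\le|\xi^0|^\alpha N_k^{\alpha-l}$ when $|\xi^0|\ge N_k$, which holds because $\alpha\le1$.

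**(d)** By Sobolev embedding and (b), $\|z^Kf\tilde f\|\le\lambda^*\|f\|\|\tilde f\|$.

The second set of radii is no larger than the first, and the two agree in $y_1,\dots,y_{j-1}$. So (d) also applies to the products that occur in multiplying pairs. By (b)–(d), there is a power $Z=z^{q_0}$, with $q_0$ depending only on $K$, such that
$$\|ZB^z(w,\tilde w)\|\le\lambda^*\|w\|\|\tilde w\|. \tag{9}$$
The same bound holds for each term and each product in (2).

We evaluate formal polynomials by
$$[w]=\sum_{l\le n/2}(f_l+g_l)^\flat .$$
Clearly $[Dw]=\nabla[w]$.

**Lemma 6.** If $\|Zw\|,\|Z\tilde w\|\le\lambda^*$, then
$$[zw]-[w],\qquad [w\tilde w]-[w][\tilde w],\qquad [P^zw]-P[w]$$
are bounded in $H^1(\mathbb T^2)$ by $\lambda^*2^{-n/2}$.

*Proof.* Let $n'=\lfloor n/2\rfloor$. Suppose that $l+|\gamma|\le n'+1$ and that $\gamma$ involves only $y_1,\dots,y_{j-1}$. The definition of the norm gives
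$$\|\partial^\gamma w_l\|_{H^{K+4}_y}\le\lambda^*2^{-l}(n/\rho_*)^{|\gamma|}.$$
The first two differences consist of at most $n^2$ terms, each of total $z$-order at least $n'$. The case $\gamma=0$ bounds them.

Up to sign, the third difference is the sum over $l\le n'$ of the Taylor remainder of order $n'-l+1$ applied to $w_l$. By (3), each term is at most
$$\lambda^*2^{-l}\big(Cn/(\lambda\rho_*)\big)^{n'-l+1}\le\lambda^*2^{-n'}.\qquad∎$$

### 4.3. The formal equation

Let $\mathcal F$ be the expression defining $\mathcal R_j$, with each $P^L$ replaced by $P^L+\sum_{l\ge L}z^lP_l$. By Proposition 3, (a) and (c), we have $\|\mathcal F\|\le\lambda^{*-M}$. By Lemma 6 and the symmetry of $B$, the function $[\mathcal F]$ is the residual of $\psi_j^\flat$ in (1), up to $\lambda^*2^{-n/2}$ in $H^1$.

Using the coefficients associated with $\psi_j$, define
$$\mathcal Lf=z\sum_{i\le j}b_i\partial_if+zR^z(b_Rf)+S^z(b_Sf).$$
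On the support of $g$ we have $\Psi^j=\Sigma_j$. Denote the coefficients associated with $\Sigma_j$ by $b^\circ$. Then $b_j^\circ=b_R^\circ=0$. Define
$$B_0g=b^\circ_{j+1}\partial_{j+1}g+S_0\Pi(b_S^\circ g),\qquad \mathcal Mg=z\sum_{i<j}\Pi(b_i^\circ\partial_ig)+(S^z-S_0)\Pi(b^\circ_Sg).$$
Let $\mathcal Kg$ be the first component of $B^z(\Psi^j,(0,g))$, and let
$$(\mathcal E_1,\mathcal E_2)=\tfrac12B^z(w,w)+B^z(\psi_{j-1},(0,g)).$$
We solve
$$\begin{aligned}
(\partial_t+A^z)f+\mathcal Lf+Z(\mathcal Kg+\mathcal E_1)+\mathcal F&=0,\\
(\partial_t+A^z)g+B_0g+\mathcal Mg+Z\mathcal E_2&=0 .
\end{aligned}\tag{10}$$
Apart from the inserted prefactors $z$ and $Z$, this is the equation
$$(\partial_t+A^z)w+B^z(\psi_j,w)+\tfrac12B^z(w,w)+\mathcal F=0 .$$

System (10) is triangular in the powers of $z$. The coefficients $f_l$ and $g_l$ solve linear equations with operators $\partial_t+A_0$ and $\partial_t+A_0+B_0$, and with sources determined by $\mathcal F$ and the lower coefficients. The first operator preserves admissibility. In the second, $y_1,\dots,y_{j-1}$ are parameters, and (12) below shows that $\Delta_cg_l$ solves a transport-diffusion equation with a bounded perturbation. So (10) has a smooth solution in the required classes throughout the stage.

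**Lemma 7.** If $\|w(t_{j+1})\|\le\lambda^{*-M}$, then $\|w(t)\|\le\lambda^{*-M}$ throughout stage $j$.

*Proof.* We work on the maximal interval on which $\|w\|\le\lambda^{-M/2}$. For $m<j$ we have $\operatorname{supp}g\subset Q_{m+1}$, so $D\Psi^m$ may be replaced by $V_m$ in $\mathcal E$. Hence (8) and the estimates behind (9) give
$$\|Z(\mathcal E_1,\mathcal E_2)\|\le\lambda^{*-M},\qquad \|Z\mathcal Kg\|\le\lambda^*\|\Delta_cg\| .$$

*First component.* Consider the contribution of $\Psi^m$ to $b_i\partial_if$. If $i\le m$, its coefficient is $\mathcal O(\beta)$ by (4). If $i>m$, then $\partial_if$ is supported in $Q_{m+1}$ and (8) applies. Also $b_R=\mathcal O(\beta)$, $b_S=\mathcal O(\lambda\beta)$, and $S_0=0$ on first components. By (a)–(c),
$$\|\mathcal Lf\|\le C\beta\|f\|_++\lambda^{*-M}. \tag{11}$$

*Second component.* Put $\omega=\Delta_cg$ and $b=b^\circ_{j+1}=\pm N_jN_{j+1}\partial_j\Sigma_j$. Identity (2), applied in the variables $y_j,y_{j+1}$, gives
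$$\Delta_cB_0g=b\,\partial_{j+1}\omega-N_j^2(\partial_j^2b)\,\partial_{j+1}g. \tag{12}$$
On each component of $\Omega_{j,j}$, the functions $b$, $b_S^\circ$ and $b_i^\circ$ ($i<j$) are trigonometric polynomials of bounded degree in $y_j$ alone. Their sizes are at most $C\lambda^2\beta$, $C\lambda\beta$ and $C\beta$ respectively.

The operator $b\,\partial_{j+1}$ is skew-adjoint on $L^2$. By Leibniz's rule, the weighted sum of the commutators $[\partial^\gamma,b]\partial_{j+1}\omega_l$ is at most
$$C\lambda^2\beta\rho_j\,\partial_{\rho_{j+1}}\|\omega\|=C\beta d_j\,\partial_{\rho_{j+1}}\|\omega\|\le C\beta\|\omega\|'.$$
Since $|\ell_{j+1}|\le N_{j+1}^{-2}|\xi^0|^2$, the last term of (12) has norm at most $C\beta\|\omega\|$.

For a coefficient $c(y_j)$ we have $\Delta_c(cg)=c\,\omega+N_j^2(2c'\partial_jg+c''g)$. Moreover $N_j^2(1+|\ell_j|)\le2|\xi^0|^2$. So (a)–(c) give
$$\|\Delta_c\mathcal Mg\|\le C\beta\|\omega\|_+ .$$

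*Energy estimate.* We estimate each $\partial^\gamma f_l$ and $\partial^\gamma\omega_l$ in $L^2$, and sum with the weights in the norm. The terms $C\beta\|\cdot\|'$ are absorbed because $\dot\rho=-\mu\beta$. The term $A^z-A_0$ is absorbed by the dissipation, using (c) and
$$\frac{\|A_0^{1/2}h\|_{L^2}^2}{\|h\|_{L^2}}\ge2\vartheta\|A_0^{1/2}h\|_{L^2}-\vartheta^2\|h\|_{L^2},\qquad \vartheta=CN_j^\alpha/\mu .$$
With $\Gamma=C(\beta/\rho_*+\mu^{-2}T_j^{-1})$, we obtain for almost every $t$
$$\frac d{dt}\|\omega\|\le\Gamma\|\omega\|+\lambda^{*-M},\qquad \frac d{dt}\|f\|\le\Gamma\|f\|+\lambda^*\|\omega\|+\lambda^{*-M}.$$
Here $\int_0^{t_j}\Gamma\lesssim\mu^{-1}$. Gronwall's inequality, applied first to $\omega$ and then to $f$, gives $\|w\|\le\lambda^{*-M}$. For $M$ large this improves the assumed bound, so it holds on the whole stage. ∎

By Lemmas 6 and 7, the function $\tilde\psi=\psi_j^\flat+[w]$ solves (1) during stage $j$ with an error at most $\lambda^*2^{-n_j/2}$ in $H^1$.

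### 4.4. Proof of Proposition 5

Start stage $K$ with $w=0$. At the end of a stage $j>J+1$, that is, at $t=t_j$, put
$$f_\circ=\Psi^j+\sum_{l\le n/2}f_l,\qquad h=\Pi_jf_\circ+\sum_{l\le n/2}g_l\big|_{y_{j+1}=\lambda^2y_{j-1}} .$$
The function $h$ is supported in $\Omega_{j-1,j-1}$. Start stage $j-1$ with the $z$-independent pair
$$\big(E_{j-1}f_\circ+E_{j-2}h,\ (1-E_{j-2})h\big).$$
Since $\mathbf n_{j+1}=\mathbf n_{j-1}$, the substitution does not change $g_l^\flat$. So $\tilde\psi$ is continuous at $t_j$.

We check that the new pair has norm at most $\lambda^{*-M}$.

- We have $\Psi^j(t_j)=\mathcal O(\lambda^*e^{-\mu/2})$.
- Since $n_{j-1}\le n_j/4+1$, the old norm controls all the derivatives needed in $L^\infty$, including those in the new $\Delta_c$, at a cost $\lambda^*$.
- The substitution replaces $\partial_{j-1}$ by $\partial_{j-1}+\lambda^2\partial_{j+1}$. The new second-component radii $\tilde\rho_i$ satisfy $\tilde\rho_{j-1}\le\rho$, $\lambda^2\tilde\rho_{j-1}\le\rho_{j+1}$ and $\tilde\rho_j\le\rho_j\le\rho$. So the binomial formula bounds the new weighted sums by the old ones.

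Thus Lemma 7 applies at every stage. On $[0,t_{J+1}]$, the field $\tilde v=\nabla^\perp\tilde\psi$ satisfies
$$\tilde v(0)=\bar v(0),\qquad \|\tilde v-\bar v\|_{C^1}\le\lambda^{*-M},\qquad \|\nabla\tilde v\|_{L^\infty}\le C\lambda\beta+1 .$$
It solves the two-dimensional equations with a force of $L^2$ norm at most $\lambda^*e^{-cn_K}$. Since $\lambda\int\beta\lesssim n_K/\mu$, the usual energy estimate gives
$$\|v-\tilde v\|_{L^2}\le\lambda^*\exp(-cn_K+Cn_K/\mu)\le\lambda^{-M}$$
on this interval.

For $t\ge t_{J+1}$ we have $\|\bar v(t)\|_{L^2}\le\lambda^*e^{-\mu/2}$, and $\|v(t)\|_{L^2}\le\|v(t_{J+1})\|_{L^2}\le\lambda^{*-M}$. ∎

## 5. Proof of Theorem 1

**Parameters.** If $\alpha>1/2$, take $\kappa=(2\alpha-1)/3$. Otherwise take $0<\kappa<\min(\alpha,s)/3$. For small $\epsilon$, both
$$\gamma_1=s+\kappa/p+1-2\alpha\qquad\text{and}\qquad \gamma_2=s+\kappa/p-3\kappa-3\epsilon$$
are positive. Choose $J$ with $J\gamma_1>2$, and then $K>J$ with $K\gamma_2>J+1$.

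Let $H=H_K|_{t=0}$ and $\Theta=\lambda\phi_K^{-1}r^{1-K}$. The initial datum is
$$v(0)=\bar v(0),\qquad \theta(0)=\Theta\Big(H^\flat-\int H^\flat\Big).$$

**Smallness of the datum.** A mode in the range of $\Pi_k$ with $\sum_i|\ell_i|\le\lambda/2$ has physical frequency at least $N_k/2$. In a function of size $\mathcal O(\lambda^*)$, the modes with $\sum_i|\ell_i|>\lambda/2$ contribute less than any power of $\lambda^{-1}$. In particular, $\int f^\flat dx=\int f\,dy$ up to such an error.

Since $\lambda r\ge1$, counting intervals one scale at a time shows that the preimage of $Q_k$ in $\mathbb T^2$ has measure $\lesssim r^{k-1}$. As $s>0$, every admissible $f=\Pi_kf=\mathcal O(1)$ with $k\ge1$ therefore satisfies
$$\|f^\flat\|_{B^{-s}_{p,1}}\lesssim N_k^{-s}r^{(k-1)/p}. \tag{13}$$

We have $E_J\Psi^m=0$. For $J<k\le m$ we have $a_m\le a_k$, so
$$\Pi_kD\Psi^m=\mathcal O(N_ka_m/r)=\mathcal O(\lambda N_k^{2\alpha-1}).$$
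Also $\phi_K\ge\eta^K\lambda^{-J}$. By (13),
$$\|v(0)\|_{B^{-s}_{p,1}}\lesssim\lambda^{2-J\gamma_1},\qquad \|\theta(0)\|_{B^{-s}_{p,1}}\lesssim\lambda^{J+1-K\gamma_2}.$$
Both tend to zero as $\lambda\to\infty$.

**Growth of the low mode.** The function $H$ is bounded and supported in $Q_K$. By (5), $|H|\ge c|\cos y_0|\,|G(0,y_K)|$ on $\Omega_{K,K}$. Hence
$$\int H^2dy\gtrsim r^{K-1},\qquad \int|H|\,dy\lesssim r^{K-1}.$$
Since $H$ has zero mean in $y_K$, it is orthogonal to $\Phi^m$ for $m<K$. Proposition 4 now gives
$$\int\theta(0)\,\Phi^\flat(0)\,dx\gtrsim\Theta\phi_Kr^{K-1}=\lambda .$$
Next, $\|\theta(t)\|_{L^2}\le\|\theta(0)\|_{L^2}\le\lambda^*$. By Propositions 4 and 5, for $0\le t\le1$,
$$\Big|\frac d{dt}\int\theta\,\Phi^\flat dx\Big|=\Big|\int\theta\,(\partial_t+v\cdot\nabla-A)\Phi^\flat dx\Big|\le\lambda^{*-M}.$$
Fix $M$ so large that this tends to zero.

For $t_{J+1}\le t\le1$ we have $\|\Phi^\flat-e^t\sin x_1\|_{L^\infty}\le\lambda^*e^{-\mu/2}$. Therefore
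$$|\hat u(t,e_1)|\ge\int\theta(t)\sin x_1\,dx\gtrsim\lambda\qquad(t_{J+1}\le t\le1).$$
Since $t_{J+1}\to0$, taking $\lambda$ large proves the theorem. ∎

## 6. Proof of Theorem 2

The positive statements follow by embedding, from Theorem 1 when $\alpha<1$ and from [6] when $\alpha\ge1$.

For the negative statements in the Besov scale it suffices, again by embedding, to treat $s=s_\alpha$. For $|k|=1$, equation (NS) gives
$$|\hat u(T,k)|\le|\hat u(0,k)|+\int_0^T\|u\|_{L^2}^2\,dt .$$
So it is enough to bound this integral for small data and $T\le1$.

If $\alpha\le1/2$, use the energy inequality and $B^0_{\infty,2}\subset L^2$. The energy inequality also covers $H^{-s}$ for $s\le0$.

If $\alpha>1/2$, choose $X$ and $\mathcal X(T)$ as follows.

| Range | $X$ | $\mathcal X(T)$ |
|---|---|---|
| $1/2<\alpha<1$ | $B^{1-2\alpha}_{\infty,\infty}$ | $\sup_{t\le T}t^{1-1/(2\alpha)}\Vert u(t)\Vert_{L^\infty}$ |
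| $\alpha=1$ | $B^{-1}_{\infty,2}\subset BMO^{-1}$ | the Koch–Tataru norm on $[0,T]$ |
| $\alpha>1$ | $B^{-\alpha}_{\infty,2}$ | $\Vert u\Vert_{L^2(0,T;L^\infty)}$ |

In each case $\int_0^T\|u\|_{L^2}^2\,dt\lesssim\mathcal X(T)^2$, and
$$\mathcal X(T)\lesssim\|u(0)\|_X+\mathcal X(T)^2 .$$
For $\alpha=1$ the last estimate is in [10]. Otherwise it follows from Duhamel's formula, the semigroup characterization of Besov spaces [12], and the bound
$$\|e^{-tA}\mathbb P\operatorname{div}f\|_{L^\infty}\lesssim t^{-1/(2\alpha)}\|f\|_{L^\infty}$$
from [6, Lemma 2.1], where $\mathbb P$ is the Leray projection. For $1/2<\alpha<1$ one uses
$$\int_0^t(t-\tau)^{-1/(2\alpha)}\tau^{-2+1/\alpha}d\tau=Ct^{-1+1/(2\alpha)}.$$
For $\alpha>1$ one uses Young's inequality and $t^{-1/(2\alpha)}\in L^2(0,1)$.

A continuity argument gives $\mathcal X(T)\lesssim\|u(0)\|_X$ for small data. This excludes low-mode inflation. ∎

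## References

1. S. Armstrong, V. Vicol, *Anomalous diffusion by fractal homogenization*, Ann. PDE 11 (2025).
2. L. Boutet de Monvel, P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier 17 (1967).
3. J. Bourgain, N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008).
4. J.-Y. Chemin, I. Gallagher, M. Paicu, *Global regularity for some classes of large solutions to the Navier–Stokes equations*, Ann. of Math. 173 (2011).
5. Z. Chen, S. Liu, Z. Yin, *Non-uniqueness for the hyperdissipative Navier–Stokes equations with arbitrarily small subcritical data*, arXiv:2605.29934.
6. A. Cheskidov, M. Dai, *Norm inflation for generalized Navier–Stokes equations*, Indiana Univ. Math. J. 63 (2014); arXiv:1212.3801.
7. A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004).
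8. R. DiPerna, A. Majda, *Oscillations and concentrations in weak solutions of the incompressible fluid equations*, Comm. Math. Phys. 108 (1987).
9. *Inverse energy cascade and non-uniqueness for the advection-diffusion equation*, arXiv:2610.01779.
10. H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).
11. X. Luo, *Sharp norm inflation for 3D Navier–Stokes equations in supercritical spaces*, arXiv:2504.08288.
12. C. Miao, B. Yuan, B. Zhang, *Well-posedness of the Cauchy problem for the fractional power dissipative equations*, Nonlinear Anal. 68 (2008).
13. S. Palasek, *Arbitrary norm growth in the 3D Navier–Stokes equations*, arXiv:2509.18595.
14. G. Tang, S. Xiong, *Positive-regularity norm inflation for the 3D hypodissipative Navier–Stokes equations*, arXiv:2607.24635.
15. B. Wang, *Ill-posedness for the Navier–Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$*, Adv. Math. 268 (2015).
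16. T. Yoneda, *Ill-posedness of the 3D Navier–Stokes equations in a generalized Besov space near $BMO^{-1}$*, J. Funct. Anal. 258 (2010).
17. X. Yu, Z. Zhai, *Well-posedness for fractional Navier–Stokes equations in the largest critical spaces $\dot B^{-(2\beta-1)}_{\infty,\infty}(\mathbb R^n)$*, Math. Methods Appl. Sci. 35 (2012).
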